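\documentclass[11pt,leqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\rh}{\mathit{R}\mathcal{H}\mathit{om}}
\newcommand{\muhom}{\mu hom_{\widehat{\chi}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
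\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\title{A criterion for the action of multi-microlocal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the multi-microlocal operators of N.~Honda and L.~Prelli to act on $\muhom(F_1,\dots,F_\ell;\OO_X)$, where the $F_k$ are arbitrary $\RR$-constructible complexes. The condition is topological, and it replaces the hypothesis that each $F_k$ be an inverse image by a given submersion. For multi-microfunctions it becomes an explicit tangency condition on the submanifolds. It is also sufficient for the action of tempered operators.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\textbf{Introduction}}

The microlocal operators of M.~Sato, T.~Kawai and M.~Kashiwara (\cite{SKK}) act on microfunctions. More generally, by M.~Kashiwara and P.~Schapira (\cite{KS90}), they act on the cohomology of $\mu hom(F,\OO_X)$ for every sheaf $F$. Microlocalization along several submanifolds was studied by J.-M.~Delort (\cite{De96}) and by P.~Schapira and K.~Takeuchi (\cite{ST94}, \cite{Ta96}), and then in general by N.~Honda, L.~Prelli and S.~Yamazaki (\cite{HPY}). Operators adapted to the first two settings appear in \cite{De96} and in the work of H.~Koshimizu and K.~Takeuchi (\cite{KT01}).

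Honda and Prelli (\cite{HP}) constructed a functor $\muhom(F_1,\dots,F_\ell;G)$ and, for a compatible family of submersions $\varpi_k:X\to S_k$, a sheaf of rings $\sE^{\varpi,\RR}_{\widehat\chi}$ of multi-microlocal operators. Their main theorem (Theorem 3.8 of \cite{HP}) says that these operators act on $\muhom(F_1,\dots,F_\ell;\OO_X)$ under the hypothesis
\begin{itemize}
\item[$(\dagger)$] each $F_k$ is the inverse image by $\varpi_k$ of an $\RR$-constructible complex.
\end{itemize}
R.~Sakamoto has since obtained a stalk formula and microsupport estimates for this functor (\cite{Sa1}, \cite{Sa2}). As far as we know, $(\dagger)$ has not been weakened, and no converse has been given. In this paper we determine exactly where the action exists.

The answer uses two notions. To each point $p$ of the support of $\sE^{\varpi,\RR}_{\widehat\chi}$ we attach a convex cone $\gamma_p$ of tangent vectors, which carries the kernels of the operators at $p$. We call $(F_1,\dots,F_\ell)$ \emph{admissible} at $p$ if $\muhom(F_1,\dots,F_\ell;G)_p$ vanishes whenever the microsupport of $G$ lies in a half-space $\langle v,\zeta\rangle\le 0$ with $0\neq v\in\gamma_p$. This amounts to the acyclicity of an explicit system of constructible sheaves along the rays of direction $v$.

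Our main result, Theorem \ref{thm:main}, states that \emph{the operators act at $p$, extending the action of differential operators of infinite order, if and only if the family is admissible at $p$}. The necessity applies to abstract module structures on a single stalk, with no continuity assumed. It has two concrete consequences. First, $(\dagger)$ can be replaced by a bound on the microsupport of $F_k$ near one covector (Corollary \ref{cor:ss}). Second, we find all the families of submanifolds whose multi-microfunctions carry the action (Corollary \ref{cor:sub}). The local form of $(\dagger)$ turns out to be necessary for nondegenerate families, but not in general. For tempered operators we prove only that admissibility is sufficient.

The sufficiency rests on the microlocal cut-off of \cite{KS90}, used as a projector in the manner of D.~Tamarkin (\cite{Tam}), and on projective systems of kernels, in the spirit of \cite{KSIW}. For the necessity we construct an operator of infinite order which is invertible among multi-microlocal operators, and whose solution sheaf has constant sheaves on half-planes as direct summands. That the directions of the zeros of such an operator govern the continuation of its solutions is known from A.~Sebbar (\cite{Se80}) and T.~Aoki (\cite{Ao88}). A Baire argument, as in Grothendieck's factorization theorem, and a Radon transform then recover the topological condition.

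Section \ref{sec:cones} describes the operators by means of the cones $\gamma_p$. Section \ref{sec:adm} introduces admissibility and computes it for submanifolds. The main theorem is proved in Section \ref{sec:action}, and the operator of infinite order is studied in the Appendix.

\section{Cones of forest type}\label{sec:cones}

Our notations are those of \cite{KS90} and \cite{HP}. The bracket $\langle\cdot,\cdot\rangle$ is always a real pairing; on a complex vector space it is the real part of the complex one. We fix a partial order $\preceq$ of forest type on $\Lambda=\{1,\dots,\ell\}$, so that the elements below any given one are totally ordered. We write $\prec$ for the strict order.

\subsection{Support conditions}

\begin{df}
Let $Y$ be a real analytic manifold and $\pi:T\to Y$ a continuous map. A support condition $\fZ$ on $T$ assigns to each $p\in T$ a filtrant family $\fZ_p$ of germs at $\pi(p)$ of closed subsets of $Y$. We require that $\fZ_p$ be stable under passing to closed subsets, and that $\{p;\,Z\in\fZ_p\}$ be open for every closed set $Z$.
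\end{df}

For a sheaf $H$ on $Y$, the germs whose support belongs to $\fZ_p$ form a subsheaf $\Gamma_\fZ H$ of $\pi^{-1}H$. The functor $\Gamma_\fZ$ is left exact, and
\begin{equation}\label{eq:stalk}
H^k(R\Gamma_\fZ H)_p\simeq\varinjlim_{Z\in\fZ_p,\ U\ni\pi(p)}H^k_Z(U;H).
\end{equation}
For sheaves on the subanalytic site $Y_{sa}$ we use $\pi^{-1}\rho^{-1}H$ and subanalytic $Z$, $U$ in the same way. Cup products and direct images by closed embeddings are defined as for ordinary local cohomology.

Let $\chi=\{M_k\}$ be a family of closed submanifolds of $Y$ of type $(\Lambda,\preceq)$. Near $x\in M=\bigcap M_k$ there are blocks of coordinates $u_0,u_1,\dots,u_\ell$ with
$$
M_k=\{u_j=0\ \ (j\succeq k)\}.
$$
A point of $S^*_\chi$ is written $q=(x;\theta_1,\dots,\theta_\ell)$, where $\theta_k$ is a linear form in $u_k$. For $u=(u_1,\dots,u_\ell)$ put $\supp u=\{k;\,u_k\ne0\}$, and set
$$
\Sigma_\theta=\{u;\ \langle u_k,\theta_k\rangle>0\text{ for every maximal element $k$ of }\supp u\}.
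$$
If $u,u'\in\Sigma_\theta$ and $k$ is maximal in $\supp u\cup\supp u'$, then $\langle u_k+u'_k,\theta_k\rangle>0$. Hence $\Sigma_\theta$ is a convex cone containing no line. Let $\fZ_q$ consist of the germs contained in $\{u\in\sigma\}$ for some finitely generated convex cone $\sigma\subset\Sigma_\theta$.

\begin{lem}\label{lem:supp}
The family $\fZ_q$ is independent of the coordinates and has a cofinal sequence. These families form a support condition on $S^*_\chi$, and both $\mu_\chi$ and $\rho^{-1}\mu^{sa}_\chi$ are isomorphic to $R\Gamma_\fZ$.
\end{lem}

\begin{proof}
We claim that $Z\in\fZ_q$ if and only if there are $c,c'>0$ such that, on $Z$,
\begin{equation}\label{eq:ineq}
|u_k|\le c\langle u_k,\theta_k\rangle+c'\sum_{j\succ k}|u_j|\qquad(k\in\Lambda).
\end{equation}
Let $u=\sum a_sg^s$, where $a_s\ge0$ and the $g^s$ generate $\sigma$. Let $a(k)$ be the sum of those $a_s$ for which $k$ is maximal in $\supp g^s$, and put $b(k)=\sum_{j\succ k}a(j)$. With positive constants depending only on $\sigma$ and $\theta$, we have
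$$
|u_k|\le c_0\,(a(k)+b(k)),\qquad a(k)\le c_1\langle u_k,\theta_k\rangle+c_2\,b(k).
$$
Descending induction gives $b(k)=O(\sum_{j\succ k}|u_j|)$, and \eqref{eq:ineq} follows.

Conversely, assume \eqref{eq:ineq} for the $\ell^1$-norms. Put $d(j)=\#\{i;\,i\preceq j\}$ and take $R\ge\max(1,2\ell c')$. Multiplying the $j$-th inequality by $R^{d(j)}$ and summing over $j\succeq k$, we get
$$
\sum_{j\succeq k}R^{d(j)}|u_j|\le 2c\sum_{j\succeq k}R^{d(j)}\langle u_j,\theta_j\rangle\qquad(k\in\Lambda).
$$
These inequalities define a polyhedral cone contained in $\Sigma_\theta$. This proves the claim, and shows that countably many cones suffice.

Other coordinates have the form $u'_k=B_{kk}u_k+\sum_{j\succ k}B_{kj}u_j$, with analytic matrices $B_{kj}$ and $B_{kk}$ invertible. Such a change preserves \eqref{eq:ineq} up to the constants. The openness is clear, since each generator of $\sigma$ remains in $\Sigma_{\theta'}$ for $\theta'$ near $\theta$.

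By \eqref{eq:ineq}, the multi-normal cone $C_\chi(Z)$ lies in $\{|u_k|\le c\langle u_k,\theta_k\rangle\ (k\in\Lambda)\}$. A section supported in $Z$ therefore defines a section of the multi-specialization supported in this cone, and hence a germ at $q$ of its Fourier--Sato transform. Applied to an injective resolution, this gives a morphism $R\Gamma_\fZ H\to\mu_\chi H$.

The fiber formula (Theorem 2.11 of \cite{HPY}) says that $H^k(\mu_\chi H)_q$, or its subanalytic analogue, is the limit of local cohomology groups with supports $\{u\in G_1+\dots+G_\ell\}$. Here $G_k$ is a closed subanalytic convex cone with
$$
G_k\setminus\{0\}\subset\{u;\ u_j=0\ (j\not\preceq k),\ \langle u_k,\theta_k\rangle>0\}.
$$
Each $G_k$ lies in a finitely generated cone of the same kind, and each element of $\Sigma_\theta$ is a sum of elements of such cones. Thus these supports are cofinal in $\fZ_q$, and our morphism is an isomorphism.
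\end{proof}

We shall also use the following case of the estimate $\MS(\mu_\chi H)\subset C_{\chi^*}(\MS(H))$, written in coordinates.

\begin{prop}[Theorem 3.6 of \cite{HPY}]\label{prop:HPY}
Let $H\in D^b(\CC_Y)$ and $(x;\theta)\in\supp\mu_\chi H$. There are a sequence of points $(y;\sum_{k=0}^\ell\eta_k\,du_k)\in\MS(H)$ and sequences of positive numbers $t_k\to0$ such that, with $\tau_k=\prod_{j\preceq k}t_j$,
$$
y\to x,\qquad\eta_0\to0,\qquad u_k(y)/\tau_k\to0,\qquad\tau_k\eta_k\to\theta_k\qquad(k\in\Lambda).
$$
\end{prop}

Here and below we omit the index of the sequences. Since $\tau_j/\tau_k\to0$ for $k\prec j$, we have the following rule for real sequences $b_k$ indexed by a non-empty set $A\subset\Lambda$.
\begin{itemize}
\item[$(*)$] If every $\tau_kb_k$ is bounded, and has a positive limit when $k$ is maximal in $A$, then $\sum_{k\in A}b_k\to+\infty$.
\end{itemize}

\subsection{The cone of an operator}

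From now on $X$ is a complex manifold of dimension $n$. As in Section 3 of \cite{HP}, we fix a stable subset $\Theta\subset\Lambda$, that is, an upper set containing no minimal element. We also fix a compatible family of submersions $\{\varpi_k:X\to S_k\}_{k\in\Theta}$ whose fibers are of type $(\Theta,\preceq)$, and we put $\varpi_k=\mathrm{id}_X$ for $k\notin\Theta$.

Near any point there is a holomorphic chart, with values in $E=\CC^n$, in which all the $\varpi_k$ are linear (Theorem A.1 of \cite{HP}). We call such a chart \emph{adapted}, and all local statements refer to one. Put $L_k=\ker d\varpi_k$, and let $V_k\subset T^*X$ be its annihilator. Then $L_j\subset L_k$ for $j\preceq k$, and $L_k=0$ for $k\notin\Theta$. Set
$$
S^*=T^*X\times_X\dots\times_XT^*X\ \supset\ S^*_\varpi=V_1\times_X\dots\times_XV_\ell .
$$

\begin{df}
For $v\in E$ put $A(v)=\{k;\,v\notin L_k\}$. For $p=(x;\xi_1,\dots,\xi_\ell)\in S^*_\varpi$ put
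$$
\gamma_p=\{v\in E;\ \langle v,\xi_k\rangle>0\text{ for every maximal element $k$ of }A(v)\}.
$$
\end{df}

Thus $\gamma_p$ is the inverse image of $\Sigma_\xi$ by the injective map $v\mapsto(\varpi_kv)_k$. It is a convex cone containing no line.

Let $\cA=\OO^{(0,n)}_{X^2}[n]$ and $\Delta^{\varpi_k}=\{\varpi_k(z)=\varpi_k(w)\}\subset X^2$. Write $\sK$ for the complex $\mu hom_{\widehat\chi_2}(\CC_{\Delta^{\varpi_1}},\dots,\CC_{\Delta^{\varpi_\ell}};\cA)$, regarded on $S^*$ as in Definition 3.2 of \cite{HP}. The sheaf of multi-microlocal operators is $\sE=\sE^{\varpi,\RR}_{\widehat\chi}=H^0(\sK)$. Using $\OO^t$ and $\rho^{-1}\mu hom^{sa}$ instead, one obtains $\sK^t$ and the tempered operators $\sE^f=H^0(\sK^t)$.

We abbreviate $(F_1,\dots,F_\ell)$ to $F_\bullet$ and put $F=F_1\boxtimes\dots\boxtimes F_\ell$. Let $q_1,q_2$ be the projections of $X\times X^\ell$ onto $X$ and $X^\ell$. Let $\mathfrak B_p$ and $\mathfrak M_p$ be the families generated, respectively, by the sets
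$$
\{(z,w);\,z-w\in\sigma\}\quad(\sigma\subset\gamma_p),\qquad\{(z,y);\,(z-y_k)_k\in\sigma\}\quad(\sigma\subset\Sigma_\xi),
$$
where the cones $\sigma$ are finitely generated. In the second family, $p$ is any point of $S^*$ and $\Sigma_\xi\subset E^\ell$.

\begin{prop}\label{prop:desc}
The complex $\sK$ is supported in $S^*_\varpi$, and there $\sK\simeq R\Gamma_{\mathfrak B}\cA$. Moreover
$$
\muhom(F_\bullet;G)\simeq R\Gamma_{\mathfrak M}\rh(q_2^{-1}F,q_1^!G).
$$
The same formulas hold for $\sK^t$ and $\rho^{-1}\muhom^{sa}$.
\end{prop}

\begin{proof}
By Section 3 of \cite{HP}, $\sK$ is supported in $S^*_\varpi$ and is the multi-microlocalization of the direct image of $\cA$ by the diagonal embedding $X^2\to(X^2)^\ell$. The normal coordinates are $u_k=\varpi_k(z_k)-\varpi_k(w_k)$. By definition and base change, $\muhom(F_\bullet;G)$ is the multi-microlocalization of the direct image of $\rh(q_2^{-1}F,q_1^!G)$ by the embedding $\{z_1=\dots=z_\ell\}\subset(X^2)^\ell$, with $u_k=z_k-y_k$. Now apply Lemma \ref{lem:supp}, noting that linear images and inverse images of finitely generated cones are finitely generated.
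\end{proof}

\begin{oss}
For $v\ne0$ the set $A(v)$ contains $\Lambda\setminus\Theta$. Hence $\gamma_p$ involves $\xi_k$ only when $k\in\Theta$ or $k$ is maximal in $\Lambda\setminus\Theta$. It follows that Theorem 3.3 of \cite{HP}, on redundant indices, holds without its incomparability assumption.
\end{oss}

Let us write down the product of $\sE_p$. We denote the composition of kernels by $\circ$ and that of morphisms by juxtaposition. Integration and the Cauchy kernel give morphisms
$$
\mathsf m:\cA\circ\cA\to\cA,\qquad\mathsf a:\cA\circ\OO_X\to\OO_X,\qquad\mathsf e:\CC_\Delta\to\cA,
$$
which satisfy the associativity and unit laws (\S 11.4 of \cite{KS90}; see \cite{Pr13} for the tempered case).

Take a cofinal increasing sequence of finitely generated cones $\sigma_i\subset\gamma_p$, and a basis of decreasing balls $U_i$ centered at $x$. Let $K$ be the pro-object with terms
$$
K_i=\CC_{\{z-w\in\sigma_i\}\cap(U_i\times U_i)},
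$$
and let $\varepsilon:K\to\CC_\Delta$ be the natural morphism. Then $\sE_p=\Hom(K,\cA)$. Near $(x,x)$, the complex $K_i\circ K_i$ is the constant sheaf on $\{z-w\in\sigma_i\}$, because the middle variable runs through a compact convex set. This defines $\delta:K\to K\circ K$ with $(1\circ\varepsilon)\delta=1$.

The product of \cite{HP} is the cup product followed by integration in the middle variable, that is,
\begin{equation}\label{eq:prod}
PQ=\mathsf m\,(P\circ Q)\,\delta .
\end{equation}
Its unit is $\mathsf e\varepsilon$. The kernels supported in $\Delta$ give a ring morphism $\DD^\infty_{X,x}\to\sE_p$. Left and right multiplication by an element of $\DD^\infty_{X,x}$ are its natural action in $z$ and its transposed action in $w$. All modules below are unital.

\section{Admissible families}\label{sec:adm}

\subsection{Directed systems}

By a \emph{system} we mean a sequence $\Phi=(\Phi_0\leftarrow\Phi_1\leftarrow\cdots)$ in $D^b(\CC_E)$ whose cohomology lies in a fixed bounded range of degrees. Put
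$$
h(\Phi,G)=\bigoplus_k\varinjlim_i\Hom(\Phi_i,G[k]).
$$
We say that $\Phi$ is \emph{essentially zero} if for each $i$ some $\Phi_j\to\Phi_i$ vanishes. Equivalently, $h(\Phi,G)=0$ for all $G$.

A family of inductive or projective sequences of graded vector spaces is \emph{uniformly null} if, for each $i$, there is $j\ge i$ such that the transition map between the indices $i$ and $j$ vanishes for all members of the family. This property passes to duals and direct summands, and from two terms of a long exact sequence to the third.

Consider complexes with cohomology in degrees $[a,b]$. A composite of $b-a+1$ morphisms between them, each inducing zero on cohomology sheaves, is zero: at every step it factors through a lower truncation. In particular, a system is essentially zero if and only if the cohomology groups of its stalks are uniformly null.

For $0\ne v\in E$, let $D_v$ be the class of $G\in D^b(\CC_E)$ with $\MS(G)\subset E\times\{\zeta;\,\langle v,\zeta\rangle\le0\}$. We write $*$ for convolution with proper supports.

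\begin{lem}\label{lem:dir}
Let $\Phi$ be a system supported in a fixed compact set. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $h(\Phi,G)=0$ for all $G\in D_v$.
\item $\CC_{\RR_{>0}v}*\Phi$ is essentially zero.
\item The groups $H^*_c(z+\RR_{\ge0}v;\Phi_i)$, $z\in E$, are uniformly null.
\end{enumerate}
When they hold, we say that $\Phi$ is $v$-directed.
\end{lem}

\begin{proof}
The stalk of $\CC_{\RR_{>0}v}*\Phi_i$ at $z$ is $R\Gamma_c(z-\RR_{>0}v;\Phi_i)$. A line is the disjoint union of $z-\RR_{>0}v$ and $z+\RR_{\ge0}v$. As the supports are bounded, the cohomology of a whole line is also that of a ray of either kind. Hence (ii) and (iii) are equivalent.

Put $\Psi_i=\CC_{\RR_{>0}v}*\Phi_i[1]$, so that we have distinguished triangles
$$
\CC_{\RR_{\ge0}v}*\Phi_i\to\Phi_i\to\Psi_i\xrightarrow{+1}.
$$
Define $s,r:E\times\RR\to E$ by $s(z,t)=z+tv$ and $r(z,t)=z$. Let $G\in D_v$. On $\MS(s^!G)$ the coefficient of $dt$ is non-positive. By the cut-off lemma (Propositions 5.2.3 and 3.5.3 of \cite{KS90}), $s^!G$ has the same cohomology on $B\times\RR$ and on $B\times\RR_{<0}$, for every ball $B$. Thus $Rr_*R\Gamma_{\{t\ge0\}}s^!G=0$, and by adjunction $R\Hom(\CC_{\RR_{\ge0}v}*\Phi_i,G)=0$. Therefore
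\begin{equation}\label{eq:proj}
R\Hom(\Psi_i,G)\xrightarrow{\ \sim\ }R\Hom(\Phi_i,G)\qquad(G\in D_v),
\end{equation}
and (ii) implies (i).

Conversely, $\Psi_i=Rs_!(\Phi_i\boxtimes\CC_{\{t>0\}})[1]$ belongs to $D_v$, since $s$ is proper on the support. By (i) and \eqref{eq:proj} we get $h(\Psi,\Psi_i)=0$ for every $i$, which is (ii).
\end{proof}

\subsection{Admissibility}

Let $F_1,\dots,F_\ell\in D^b_{\RR-c}(\CC_X)$ and $p=(x;\xi_1,\dots,\xi_\ell)\in S^*$.

\begin{df}\label{df:adm}
If $p\in S^*_\varpi$, we say that $F_\bullet$ is admissible at $p$ when
$$
\muhom(F_\bullet;G)_p=0\qquad\text{for all }v\in\gamma_p\setminus\{0\}\text{ and }G\in D_v .
$$
If $p\notin S^*_\varpi$, we require this vanishing for all $G\in D^b(\CC_E)$.
\end{df}

The definition uses an adapted chart. Theorem \ref{thm:main} will show that the choice does not matter.

Take a cofinal increasing sequence $Z_i\in\mathfrak M_p$ given by finitely generated cones, and set
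\begin{equation}\label{eq:Phi}
\Phi_i=Rq_{1!}\bigl(\CC_{Z_i\cap U_i^{\ell+1}}\otimes q_2^{-1}F\bigr).
\end{equation}
This is a system of $\RR$-constructible complexes supported in a fixed compact set. By Proposition \ref{prop:desc} and adjunction,
\begin{equation}\label{eq:h}
H^*\muhom(F_\bullet;G)_p\simeq h(\Phi,G),
\end{equation}
and likewise for $\rho^{-1}\muhom^{sa}$. In substance this is the stalk formula of \cite{Sa1}. Thus admissibility at $p\in S^*_\varpi$ means that $\Phi$ is $v$-directed for every $v\in\gamma_p\setminus\{0\}$. At other points it means that $\Phi$ is essentially zero.

\begin{prop}\label{prop:ss}
Assume that, for each $k\in\Theta$, we have $\MS(F_k)\subset V_k$ in a neighborhood of $(x;\xi_k)$. Then $F_\bullet$ is admissible at $p$.
\end{prop}

\begin{proof}
Suppose that $\muhom(F_\bullet;G)_p\ne0$. Apply Proposition \ref{prop:HPY} on $(X^2)^\ell$, with $u_0=(z_k)_k$ and $u_k=z_k-y_k$, together with Propositions 5.4.1, 5.4.2 and 5.4.4 of \cite{KS90}. We obtain sequences $(z;\zeta)\in\MS(G)$ and $(y_k;\eta_k)\in\MS(F_k)$ such that
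$$
y_k\to x,\qquad\tau_k\eta_k\to\xi_k,\qquad\zeta-\sum_{k\in\Lambda}\eta_k\to0 .
$$
By the assumption, eventually $\eta_k\in V_k$ for all $k$. In particular $p\in S^*_\varpi$. Let $v\in\gamma_p\setminus\{0\}$. Then $\langle v,\eta_k\rangle=0$ for $k\notin A(v)$, so $(*)$ gives $\langle v,\zeta\rangle\to+\infty$. Hence $G\notin D_v$.
\end{proof}

Now let $\chi=\{M_k\}$ be a family of closed real analytic submanifolds of $X$ of type $(\Lambda,\preceq)$, and put $M=\bigcap M_k$. By Theorem 2.21 of \cite{HP} we have, functorially in $G$,
\begin{equation}\label{eq:mu}
\muhom(\CC_{M_1},\dots,\CC_{M_\ell};G)\simeq i_*\omega^{-1}\mu_\chi(G).
\end{equation}
Here $i$ is the embedding of $T^*_{M_1}X\times_X\dots\times_XT^*_{M_\ell}X$ in $S^*$, and $\omega$ is the projection onto $S^*_\chi$. In coordinates, the component $\theta_k$ of $\omega(p)$ is the coefficient of $du_k$ in $\xi_k$.

For $J\subset\Lambda$ put $L_J=\bigcap_{k\in J}L_k$, with $L_\emptyset=TX$. We say that $J$ is \emph{saturated} at $x\in M$ if
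$$
J=\{k\in\Lambda;\ L_J\subset T_xM_k\}.
$$
A saturated set is an upper set.

\begin{teo}\label{thm:sub}
The family $(\CC_{M_1},\dots,\CC_{M_\ell})$ is admissible at every point of $S^*$ over $x\in M$ if and only if the following two conditions hold.
\begin{enumerate}[(a)]
\item $L_k\subset T_xM_k$ for all $k\in\Theta$.
\item If $J$ is saturated at $x$ and $k\in J$, then $L_J\subset T_yM_k$ for all $y\in M_k$ near $x$.
\end{enumerate}
\end{teo}

\begin{proof}
By \eqref{eq:mu} we need only consider points $p$ with $\xi_k\in T^*_{M_k}X$ for all $k$. We regard $v\in E$ as a constant real vector field.

Assume (a) and (b). By (a), $p\in S^*_\varpi$. Let $v\in\gamma_p\setminus\{0\}$ and $J=\Lambda\setminus A(v)$, so that $v\in L_J$. If $k$ is maximal in $A(v)$, then $\langle v,\xi_k\rangle>0$, and so $v\notin T_xM_k$. It follows that $v\notin T_xM_k$ for all $k\in A(v)$. Together with (a), this shows that $J$ is saturated.

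Suppose that $\mu_\chi(G)_{\omega(p)}\ne0$. Take the sequence $(y;\zeta)\in\MS(G)$ of Proposition \ref{prop:HPY}, and write
$$
\langle v,\zeta\rangle=o(1)+\sum_{k\in\Lambda}b_k,\qquad b_k=\langle v(u_k)(y),\eta_k\rangle .
$$
Every $\tau_kb_k$ is bounded. For $k\in J$, the function $v(u_k)$ vanishes on $M_k$ by (b). Hence $v(u_k)(y)=O(\sum_{j\succeq k}|u_j(y)|)=o(\tau_k)$, and $b_k\to0$. For $k$ maximal in $A(v)$, we have $v(u_j)(x)=0$ for all $j\succ k$, so $\tau_kb_k\to\langle v,\xi_k\rangle>0$. By $(*)$ we get $\langle v,\zeta\rangle\to+\infty$, and $G\notin D_v$. This proves admissibility.

Conversely, assume admissibility over $x$. By \eqref{eq:stalk}, all stalks of $\mu_\chi(\CC_{\{x\}})$ over $x$ are non-zero. So every $p$ under consideration lies in $S^*_\varpi$, which is (a).

Let $J$ be saturated, with $L_J\neq0$, and let $k\in J$. The non-zero vectors $v\in L_J$ lying in no $T_xM_j$ with $j\notin J$ are dense in $L_J$. It suffices to show that such a $v$ is tangent to $M_k$ near $x$. By (a) we have $A(v)=\Lambda\setminus J$. Choose $p$ as follows:
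\begin{itemize}
\item $\xi_j=0$ for $j\succeq k$;
\item $\langle v,\xi_j\rangle>0$ for $j$ maximal in $A(v)$, which forces $\theta_j\ne0$;
\item $\theta_j\ne0$ for all the remaining $j$.
\end{itemize}
Then $v\in\gamma_p$. The cone $\Sigma_\theta$ lies in the subspace $\{u_j=0\ (j\succeq k)\}$ and has interior points in it. Take a cofinal increasing sequence of finitely generated cones $\sigma'_i\subset\Sigma_\theta$, with $\sigma'_0$ having interior points in that subspace, and put $W_i=\{u\in\sigma'_i\}\cap U_i\subset M_k$. The system $(\CC_{W_i})$ represents $G\mapsto H^*\mu_\chi(G)_{\omega(p)}$, so it is $v$-directed.

Suppose that $v$ is not tangent to $M_k$ near $x$. By analyticity, the locus of tangency is nowhere dense in $M_k$ near $x$. Hence, for every $j$, there is $y\in W_0\cap U_j$ with $v\notin T_yM_k$. This point is isolated in $(y+\RR v)\cap M_k$. Its characteristic function is an element of $H^0_c(y+\RR_{\ge0}v;\CC_{W_j})$ with non-zero image in $H^0_c(y+\RR_{\ge0}v;\CC_{W_0})$. This contradicts Lemma \ref{lem:dir} (iii).
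\end{proof}

\section{The action of multi-microlocal operators}\label{sec:action}

Fix a dense sequence $(\alpha_m)_{m\ge1}$ in the interval $(-\pi/2,\pi/2)$, and set
\begin{equation}\label{eq:Pi}
\lambda_m=2^me^{\sqrt{-1}\alpha_m},\qquad\Pi(\zeta)=\prod_{m\ge1}\Bigl(1+\frac{\zeta}{\lambda_m}\Bigr).
\end{equation}
This entire function is of exponential type zero. For $v\in E$ it defines a differential operator of infinite order $\Pi(\partial_v)$, where $\partial_v=\sum v_j\,\partial/\partial z_j$.

\begin{teo}\label{thm:main}
Let $F_1,\dots,F_\ell\in D^b_{\RR-c}(\CC_X)$, put $\sM=\muhom(F_\bullet;\OO_X)$, and let $\Omega$ be any subset of $S^*$. The following conditions are equivalent.
\begin{enumerate}[(1)]
\item $F_\bullet$ is admissible at every point of $\Omega$.
\item There is a morphism $\sK\otimes\sM\to\sM$ on $\Omega$ which makes every $H^k(\sM)|_\Omega$ an $\sE|_\Omega$-module, extending the natural action of $\DD^\infty_X$.
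\item For every $p\in\Omega$ and every $k$, the natural action of $\DD^\infty_X$ on $H^k(\sM)_p$ extends to an $\sE_p$-module structure.
\item For $p\in\Omega\setminus S^*_\varpi$ we have $\sM_p=0$. For $p\in\Omega\cap S^*_\varpi$ and $v\in\gamma_p\setminus\{0\}$, the operator $\Pi(\partial_v)$ is bijective on $H^*(\sM)_p$.
\end{enumerate}
When they hold, there is a canonical morphism as in (2). There is also a canonical morphism
$$
\sK^t\otimes\rho^{-1}\muhom^{sa}(F_\bullet;\OO^t_X)\longrightarrow\rho^{-1}\muhom^{sa}(F_\bullet;\OO^t_X)
$$
on $\Omega$, which makes the cohomology sheaves of the right-hand side $\sE^f$-modules.
\end{teo}

The implication from (4) to (1) depends on the following result.

\begin{prop}\label{prop:key}
Let $\Phi$ be a system of $\RR$-constructible complexes supported in a fixed compact set, and let $0\ne v\in E$.
\begin{enumerate}[(i)]
\item If $h(\Phi,\OO_E)=0$, then $\Phi$ is essentially zero.
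\item If $\Pi(\partial_v)$ is bijective on $h(\Phi,\OO_E)$, then $\Phi$ is $v$-directed.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $v=(1,0,\dots,0)$. Let $\cS$ be $\OO_E$ in case (i), and the complex $\OO_E\xrightarrow{\Pi(\partial_v)}\OO_E$ in degrees $0,1$ in case (ii). In both cases $h(\Phi,\cS)=0$.

\medskip\noindent
\emph{Step 1. The sequence $\Ext^*(\Phi_i,\cS)$ is uniformly null.}
Call a sheaf countable if it is a quotient of a countable direct sum of sheaves $\CC_B$, with $B$ an open ball. The sections of such a sum over a ball form a space of countable dimension, and $E$ has a countable base. Hence countable sheaves are stable under subquotients and extensions, and they include the constructible sheaves.

By the usual descending construction, a bounded above complex with countable cohomology sheaves receives a quasi-isomorphism from a bounded above complex of such sums. We can therefore choose inductively such resolutions $\mathcal L_i$ of $\Phi_i$, with morphisms of complexes $\mathcal L_{i+1}\to\mathcal L_i$ representing the transitions.

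Since balls are Stein, $C_i=\Hom^\bullet(\mathcal L_i,\cS)$ computes $\Ext^*(\Phi_i,\cS)$. Its terms are countable products of spaces $\OO(B)$, hence Fr\'echet spaces. A morphism from $\CC_B$ to a direct sum of sheaves $\CC_{B'}$ is a finite linear combination of inclusions. So the differentials and the transition maps $\phi_{ij}:C_i\to C_j$ are continuous.

Fix $i$ and $k$, and let $Z\subset C_i^k$ be the space of cocycles. Since $h(\Phi,\cS)=0$, the space $Z$ is the union over $j$ of the images of the Fr\'echet spaces
$$
\{(f,g)\in Z\times C_j^{k-1};\ \phi_{ij}f=dg\}.
$$
By Baire's theorem one of these images is not meager, and by the open mapping theorem it equals $Z$. Only finitely many degrees $k$ matter, so Step 1 follows.

\medskip\noindent
\emph{Step 2. Restriction to points and lines.}
For $c\in E$ let $Y_r=\{z;\,z_j=c_j\ (j>r)\}$. Define $\cS_r$ as $\cS$, with $\OO_{Y_r}$ in place of $\OO_E$. There are exact sequences
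$$
0\to\cS_r\xrightarrow{\,z_r-c_r\,}\cS_r\to\cS_{r-1}\to0,
$$
for $r\ge1$ in case (i) and for $r\ge2$ in case (ii). By descending induction, the groups $\Ext^*(\Phi_i,\cS_r)$ are uniformly null as $c$ varies.

In case (i) we reach $\cS_0=\CC_{\{c\}}$. The group $\Ext^*(\Phi_i,\CC_{\{c\}})$ is dual to $H^*(\Phi_i)_c$, so (i) is proved.

In case (ii) we reach $\cS_1$ on the complex line $Y_1$. Consider an open half-plane
$$
D=\{\re(e^{\sqrt{-1}\alpha}z_1)>b\}\subset Y_1,\qquad|\alpha|<\pi/2,\quad b\in\RR .
$$
By Lemma \ref{lem:summand}, $\CC_D$ is a direct summand of $\cS_1$. Since $\CC_D[2]$ is the Verdier dual of $\CC_{\overline D}$, we conclude that
\begin{equation}\label{eq:half}
\text{the groups }H^*_c(\overline D;\Phi_i)\text{ are uniformly null as $c$, $\alpha$ and $b$ vary.}
\end{equation}

\medskip\noindent
\emph{Step 3. From half-planes to rays.}
Put $I=(-\pi/2,\pi/2)$ and
$$
N=\{(t,\alpha)\in\CC\times I;\ \re(e^{\sqrt{-1}\alpha}t)\ge0\}.
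$$
Let $r_1,r_2$ be the projections of $\CC\times I$. The fiber of $N$ over $t$ is $I$ if $t\in\RR_{\ge0}$. Otherwise it is empty or a half-open interval. Hence $Rr_{1!}\CC_N\simeq\CC_{\RR_{\ge0}}[-1]$.

For $z\in E$, let $\Phi_i^z$ be the inverse image of $\Phi_i$ by $t\mapsto z+tv$, and put $R_i^z=Rr_{2!}(\CC_N\otimes r_1^{-1}\Phi_i^z)$. The projection formula gives
$$
R\Gamma_c(z+\RR_{\ge0}v;\Phi_i)[-1]\simeq R\Gamma_c(I;R^z_i).
$$
The cohomology groups of the stalks of $R_i^z$ are among those in \eqref{eq:half}. The complexes $R^z_i$ have cohomology in a fixed range of degrees. So, for each $i$, there is $j$ independent of $z$ such that $R^z_j\to R^z_i$ vanishes. This gives condition (iii) of Lemma \ref{lem:dir}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (3). Next, $\sE_p=0$ for $p\notin S^*_\varpi$, and $\Pi(\partial_v)$ is invertible in $\sE_p$ for $v\in\gamma_p\setminus\{0\}$ by Lemma \ref{lem:inverse}. So (3) implies (4). By \eqref{eq:h} and Proposition \ref{prop:key}, (4) implies (1).

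Assume (1). We treat both actions together: $G$ stands for $\OO_X$ or $\OO^t_X$, and $\cA$, $\sK$, $\sM$ for the corresponding objects. At a point of $\Omega\setminus S^*_\varpi$ the system \eqref{eq:Phi} is essentially zero, so $\sM$ vanishes there. It is therefore enough to work on the closed set $S^*_\varpi$.

Consider $X\times X\times X^\ell$, with coordinates $(z,w,y)$ and projections $r_1$, $r_3$, $r_{12}$, $r_{23}$. Put
$$
H=\rh(q_2^{-1}F,q_1^!G),\qquad H'=\rh(r_3^{-1}F,r_1^!G).
$$
Let $\mathfrak N_p$ be generated by the sets $r_{12}^{-1}Z\cap r_{23}^{-1}Z'$ with $Z\in\mathfrak B_p$ and $Z'\in\mathfrak M_p$, and put $\sN=R\Gamma_{\mathfrak N}H'$.

Evaluation, followed by the adjoint of $\mathsf a$, gives $r_{12}^{-1}\cA\otimes r_{23}^{-1}H\to H'$. The embedding $\iota(z,y)=(z,z,y)$ gives $\iota_*H\simeq\iota_*\iota^!H'\to H'$. By Proposition \ref{prop:desc} we obtain morphisms
\begin{equation}\label{eq:zigzag}
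\sK\otimes\sM\longrightarrow\sN\longleftarrow\sM
\end{equation}
on $S^*_\varpi$, which do not depend on any chart. By adjunction, $H^*(\sN)_p=h(K\circ\Phi,G)$. On stalks, the first arrow is $P\otimes u\mapsto\mathsf a(P\circ u)$. The second is composition with $\varepsilon_\Phi=\varepsilon\circ1:K\circ\Phi\to\Phi$.

We show that $\varepsilon_\Phi$ is an isomorphism of pro-objects when $F_\bullet$ is admissible at $p$. First we claim that $\CC_{\sigma\setminus\{0\}}*\Phi$ is essentially zero for every finitely generated cone $\sigma\subset\gamma_p$. Write $\sigma=\sigma'+\RR_{\ge0}v$, where $\sigma'$ has fewer generators. Since $\sigma$ contains no line, the addition map $\sigma'\times\RR_{\ge0}v\to\sigma$ is proper with convex fibers. Thus $\CC_\sigma\simeq\CC_{\sigma'}*\CC_{\RR_{\ge0}v}$, and we have a distinguished triangle
$$
\CC_{\sigma'}*\CC_{\RR_{>0}v}\to\CC_{\sigma\setminus\{0\}}\to\CC_{\sigma'\setminus\{0\}}\xrightarrow{+1}.
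$$
The claim follows by induction from Lemma \ref{lem:dir} (ii).

Now $\Phi_i=(\Phi_i)_{U_i}$, so there are distinguished triangles, compatible with the transitions,
$$
(\CC_{\sigma_i\setminus\{0\}}*\Phi_i)_{U_i}\to K_i\circ\Phi_i\to\Phi_i\xrightarrow{+1}.
$$
For the first term, the transition from $j$ to $i$ factors through
$$
(\CC_{\sigma_i\setminus\{0\}}*\Phi_j)_{U_i}\to(\CC_{\sigma_i\setminus\{0\}}*\Phi_i)_{U_i},
$$
which vanishes for large $j$. Hence $\varepsilon_\Phi$ induces a bijection on $h(\cdot,G')$ for every $G'$, and so it is an isomorphism of pro-objects. All the terms are constructible with compact support, so the same holds on the subanalytic site.

The second arrow of \eqref{eq:zigzag} is thus invertible on $\Omega\cap S^*_\varpi$, and we obtain the required morphism. On stalks it reads
$$
Pu=\mathsf a\,(P\circ u)\,\varepsilon_\Phi^{-1}.
$$
From $(1\circ\varepsilon)\delta=1$ we get $\delta\circ1=1\circ\varepsilon_\Phi^{-1}$. Together with \eqref{eq:prod}, this gives
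$$
\begin{aligned}
(PQ)u&=\mathsf a\,(\mathsf m\circ1)(P\circ Q\circ u)(\delta\circ1)\,\varepsilon_\Phi^{-1}\\
&=\mathsf a\,(1\circ\mathsf a)(P\circ Q\circ u)(1\circ\varepsilon_\Phi^{-1})\,\varepsilon_\Phi^{-1}=P(Qu).
\end{aligned}
$$
Finally, if $P$ comes from a kernel $P_0$ supported in $\Delta$, then $\varepsilon_\Phi$ cancels and $Pu=\mathsf a(P_0\circ u)$. This is the natural action of the differential operator $P_0$. In particular the unit acts as the identity.
\end{proof}

\begin{oss}
For the non-tempered operators, neither Proposition \ref{prop:ss} nor the implication from (1) to (2) uses constructibility. Both hold for arbitrary $F_k\in D^b(\CC_X)$. On the other hand, $\Pi(\partial_v)$ does not act on $\OO^t_X$, and we do not know whether the mere existence of a tempered action forces admissibility.
\end{oss}

\begin{cor}\label{cor:ss}
Let $\Omega$ be the open set of points $(x;\xi_1,\dots,\xi_\ell)\in S^*$ such that $\MS(F_k)\subset V_k$ near $(x;\xi_k)$ for all $k\in\Theta$. Then both actions of Theorem \ref{thm:main} exist on $\Omega$.
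\end{cor}

This follows from Proposition \ref{prop:ss}. Under $(\dagger)$ we have $\Omega=S^*$, and we recover the existence of the actions in Theorem 3.8 of \cite{HP}, the tempered one after applying $\rho^{-1}$.

\begin{cor}\label{cor:sub}
Let $\chi=\{M_k\}$ be a family of closed real analytic submanifolds of type $(\Lambda,\preceq)$. The action of $\DD^\infty_X$ on the cohomology sheaves of $i_*\omega^{-1}\mu_\chi(\OO_X)$ extends to $\sE$ if and only if (a) and (b) of Theorem \ref{thm:sub} hold at every $x\in M$. In that case $\sE^f$ acts on the tempered multi-microfunctions along $\chi$.

Suppose moreover that $L_k\not\subset T_xM_j$ whenever $x\in M$, $k\in\Theta$ and $j\not\succeq k$. Then the action extends if and only if every $M_k$ is tangent to the fibers of $\varpi_k$ in a neighborhood of $M$.
\end{cor}

\begin{proof}
The first part follows from \eqref{eq:mu} and Theorems \ref{thm:sub} and \ref{thm:main}. Under the additional assumption and (a), the set $J=\{j;\,j\succeq k\}$ is saturated for each $k\in\Theta$, and $L_J=L_k$. So (b) gives the tangency. Conversely, the tangency implies (a) and (b), because $L_J\subset L_k$ for $k\in J$.
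\end{proof}

\begin{es}
Let $\Lambda=\{1,2\}$ with $2\prec1$, and let $\Theta=\{1\}$. Then $\sE$ is the sheaf of small second microlocal operators. By Corollary \ref{cor:sub}, it acts on the multi-microfunctions along $M_2\subset M_1$ if and only if, at every $x\in M_2$, either $L_1\subset T_xM_2$ or $M_1$ is tangent to the fibers of $\varpi_1$ near $x$.

Take $X=\CC^3$, $\varpi_1(z)=(z_2,z_3)$ and $M_1=\{z_2=z_1z_3\}$. Near none of its points is $M_1$ a union of fibers, so $(\dagger)$ fails. For $M_2=\{z_2=z_3=0\}$ the operators nevertheless act. For $M_2=\{0\}$ they do not, although $M_1$ is tangent to the fiber at the origin.
\end{es}

\appendix
\section{Appendix}
\subsection{An operator of infinite order}

We prove the two properties of the function \eqref{eq:Pi} used above. Put $\kappa=\prod_{r\ge1}(1-2^{-r})>0$.

\begin{lem}\label{lem:inverse}
Let $p\in S^*_\varpi$ and $v\in\gamma_p\setminus\{0\}$. Then $\Pi(\partial_v)$ is invertible in $\sE_p$.
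\end{lem}

\begin{proof}
Let $|\arg\zeta|\le\beta<\pi/2$. Every factor of $\Pi(\zeta)$ has modulus at least $\cos\beta$, and at most two of them satisfy $1/2<|\zeta/\lambda_m|<2$. Those with $|\zeta/\lambda_m|\ge2$ have modulus at least $1$. The product of those with $|\zeta/\lambda_m|\le1/2$ has modulus at least $\kappa$. Hence $|\Pi(\zeta)|\ge\kappa\cos^2\beta$.

For $|\beta|<\pi/2$, the integral
$$
g(t)=-\int_0^{\infty e^{\sqrt{-1}\beta}}\frac{e^{t\zeta}}{\Pi(\zeta)}\,d\zeta
$$
therefore converges when $\re(te^{\sqrt{-1}\beta})<0$. By Cauchy's theorem these integrals glue to a holomorphic function on $\CC\setminus\RR_{\ge0}$, and $\Pi(d/dt)g=1/t$.

Take linear coordinates with $v=(1,0,\dots,0)$. The complement of $\{z-w\in\RR_{\ge0}v\}$ is covered by $\{z_1-w_1\notin\RR_{\ge0}\}$ and the sets $\{z_j\ne w_j\}$, $j\ge2$. So the \v Cech cocycle
$$
g(z_1-w_1)\prod_{j\ge2}(z_j-w_j)^{-1}\,dw
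$$
defines an element of $\sE_p$. Both $\Pi(\partial/\partial z_1)$ and $\Pi(-\partial/\partial w_1)$ send it to the Cauchy kernel. Up to a non-zero constant, it is thus a two-sided inverse of $\Pi(\partial_v)$.
\end{proof}

\begin{lem}\label{lem:summand}
Let $D=\{z\in\CC;\,\re(e^{\sqrt{-1}\alpha}z)>b\}$, with $|\alpha|<\pi/2$ and $b\in\RR$. In $D^b(\CC_\CC)$, the sheaf $\CC_D$ is a direct summand of the complex $\OO_\CC\xrightarrow{\Pi(d/dz)}\OO_\CC$, placed in degrees $0,1$.
\end{lem}

\begin{proof}
A non-zero differential operator of infinite order with constant coefficients is surjective on the holomorphic functions on any convex open set (\cite{Ma67}). So the complex is quasi-isomorphic to its kernel, which we denote by $\mathcal H$.

Choose an infinite set $I$ of indices along which $\alpha_m\to\alpha$. The series
$$
f(z)=\sum_{m\in I}e^{2^mb}\,e^{-\lambda_mz}
$$
converges locally uniformly on $D$ and belongs to $\Gamma(D;\mathcal H)$. It defines a morphism $\CC_D\to\mathcal H$.

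To construct a retraction, put
$$
\Pi_m(\zeta)=\prod_{j\ne m}\frac{1+\zeta/\lambda_j}{1-\lambda_m/\lambda_j}.
$$
Then $(\zeta+\lambda_m)\Pi_m$ is a constant multiple of $\Pi$, and $\Pi_m(-\lambda_j)$ equals $1$ for $j=m$ and $0$ otherwise. Consequently
$$
c_m(u)=e^{\lambda_mz}\,\Pi_m(d/dz)u
$$
is locally constant for every section $u$ of $\mathcal H$, and $c_m(f)=e^{2^mb}$ for $m\in I$.

The product of the denominators in $\Pi_m$ has modulus at least $\kappa$. Hence the Taylor coefficients of all the $\Pi_m$ are dominated by those of $\kappa^{-1}\prod_j(1+2^{-j}\zeta)$, which is of exponential type zero. Let $u\in\mathcal H_{z_0}$. By Cauchy's inequalities, the functions $\Pi_m(d/dz)u$ are bounded, uniformly in $m$, on some disc $|z-z_0|\le\epsilon$. Evaluating at $z=z_0-\epsilon e^{-\sqrt{-1}\alpha_m}$, we find
$$
|c_m(u)|\le C\exp\bigl(\re(\lambda_mz_0)-2^m\epsilon\bigr).
$$
If $z_0\notin D$, then $\re(\lambda_mz_0)\le2^m(b+o(1))$ along $I$. So $e^{-2^mb}c_m(u)\to0$ along $I$.

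Choose a linear form $\varphi$ on $\CC^I$ which vanishes on the sequences tending to $0$ and takes the value $1$ on $(1,1,\dots)$. Then
$$
u\longmapsto\varphi\bigl((e^{-2^mb}c_m(u))_{m\in I}\bigr)
$$
is a morphism from $\mathcal H$ to the constant sheaf. It vanishes on the stalks outside $D$, so it factors through $\CC_D$. It sends $f$ to $1$, and is therefore the required retraction.
\end{proof}

\addcontentsline{toc}{section}{\textbf{References}}
\end{document}
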